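# Dependent Type Isomorphisms through Decorated Arenas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the definitional isomorphisms of intensional dependent type theory, with dependent products, dependent sums, a unit type, universes and inductive types. To each type we associate a finite forest decorated by terms, which extends the hyperforests used by de Lataillade for second-order types. We prove that the isomorphisms between two types correspond bijectively to the isomorphisms between their decorated forests.

It follows that nine equations and a congruence rule generate all isomorphisms, and that isomorphism is decidable. For types in canonical form, the problem is polynomially equivalent to graph isomorphism. The proof needs only the existence and uniqueness of η-long normal forms, and it applies to Martin-Löf type theory, to system Fω and to the Calculus of Constructions. Finally, we show that adding Booleans with their η-rule makes isomorphism undecidable, even without an empty type.

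**Keywords:** type isomorphisms, dependent types, Martin-Löf type theory, arenas, graph isomorphism

## 1 Introduction

**Type isomorphisms.** Two types are isomorphic, written $A\simeq B$, when there are programs from each to the other whose composites are convertible to the identity. Isomorphic types describe the same data, so a library of programs or theorems is best searched up to isomorphism. This calls for a complete list of equations and a decision procedure. Both exist for simple types with products and unit [Sol83, BDL92] and for system F [DiC95]. The classical syntactic proofs rest on Dezani's description of invertible terms as hereditary permutations [Dez76].

**Dependent types.** Proof assistants raise the same problem for dependent types. Delahaye, Di Cosmo and Werner [DDW97, Del00] proposed equations for $\Pi$, $\Sigma$ and $\top$, which are essentially those of Figure 1. They were proved sound, and an approximation of the resulting theory was implemented. Barthe and Pons [BP01] studied isomorphisms as a means of reusing proofs.

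The closest result is due to Soloviev [Sol15]. He decides isomorphism for the kinds of a logical framework that are built from $\Pi$, the constant *Type* and variables, and he notes that his proofs carry over to other calculi with dependent products. Recently, Altenkirch [Alt26] discussed the conjecture that every definable isomorphism in a theory with $\top$, $\Sigma$, $\Pi$ and Booleans is derivable from a short list of basic ones, and treated the case of simple function types.

To our knowledge, neither completeness nor decidability was known for a dependent type theory with both $\Pi$ and $\Sigma$. We prove both, in the presence of universes, large elimination and inductive types.

$$
\begin{array}{rrcl}
(1)&A\times B&\simeq_\varepsilon&B\times A\\
(2)&\Pi x{:}A.\Pi y{:}B.C&\simeq_\varepsilon&\Pi y{:}B.\Pi x{:}A.C\\
(3)&\Sigma p{:}(\Sigma x{:}A.B).C&\simeq_\varepsilon&\Sigma x{:}A.\Sigma y{:}B.C[(x,y)/p]\\
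(4)&\Pi p{:}(\Sigma x{:}A.B).C&\simeq_\varepsilon&\Pi x{:}A.\Pi y{:}B.C[(x,y)/p]\\
(5)&\Pi x{:}A.\Sigma y{:}B.C&\simeq_\varepsilon&\Sigma w{:}(\Pi x{:}A.B).\Pi x{:}A.C[w\,x/y]\\
(6)&\Sigma x{:}\top.B&\simeq_\varepsilon&B[\star/x]\\
(7)&\Pi x{:}\top.B&\simeq_\varepsilon&B[\star/x]\\
(8)&\Sigma x{:}A.\top&\simeq_\varepsilon&A\\
(9)&\Pi x{:}A.\top&\simeq_\varepsilon&\top
\end{array}
$$

*Figure 1. Equational system for dependent type isomorphisms. In (1) and (2), $A$ and $B$ are types over the same context.*

**Forests and hyperforests.** Laurent [Lau05] showed how to read isomorphisms off game semantics. A type is a forest, the plays of an invertible strategy zig-zag between two forests, and these plays define a bijection of nodes. De Lataillade [Lat08] extended the method to second order. He records quantifiers by Hughes' hyperedges [Hug97], and lets the arena grow when a quantifier is instantiated. A uniformity condition then forces an invertible strategy to copy the instantiations it receives, and the equations are recovered from the equality of hyperforests. We follow his plan.

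**Decorated arenas.** In a dependent type every variable is a quantifier, and it may occur inside arbitrary terms. Changing one variable along an isomorphism therefore rewrites all later types. We make every variable a node, and we replace hyperedges by a term attached to each node. In these terms, the arguments of a variable are indexed by its children instead of being listed in order. A change of variables then becomes a mere renaming.

We do not construct a separate game model, since η-long normal forms can serve as the strategies. An instantiation is now an ordinary argument, so a single zig-zag argument shows that both moves and instantiations are copied. The induction descends through an isomorphism and its inverse together, as does Altenkirch's for simple types.

**The characterization.** Write $A^\ast$ for the arena of $A$, and $\simeq_a$ for isomorphism of arenas. Our main result, Theorem 2, is

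$$A\simeq B\iff A^\ast\simeq_a B^\ast\iff A\simeq_\varepsilon B .$$

Moreover, each individual isomorphism is derivable. Figure 2 shows the steps.

$$\text{isomorphism}\xrightarrow{\ \text{Thm 1}\ }\text{copycat}\xrightarrow{\ \text{Prop 1}\ }\text{arena isomorphism}\xrightarrow{\ \text{Prop 2}\ }\text{derivation}$$

*Figure 2. Steps of the proof.*

**Extensional Booleans.** The theorem covers inductive types as they are in intensional type theory, without η-rules. Section 5 shows that this restriction is needed: with the η-rule for Booleans, isomorphism is undecidable.

## 2 The calculus

### 2.1 Theories with normal forms

We work in a dependent type theory $\mathbb T$ with the usual rules of weakening, substitution and conversion. Conversion is a congruence, written $\equiv$. The theory has $\Pi$-types with β and η. It may have $\Sigma$-types with projections, β and surjective pairing, and a type $\top$ all of whose terms are convertible to $\star$. Except in Corollary 2, the connectives $\Pi$ and $\Sigma$ apply to all types.

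The other operations are of two kinds, and their arguments may bind variables.

- **Formers** build types or canonical elements. Examples are $\mathbb N$, $\mathsf{suc}$, $\mathsf{Id}$, $\mathsf{refl}$ and a universe $U$ à la Russell. We also count $\Pi$, $\Sigma$ and $\top$ as formers.
- **Eliminators** have a principal argument, whose type is built by a former other than $\Pi,\Sigma,\top$. Examples are the recursor of $\mathbb N$ and $\mathsf J$. They may return elements of a universe.

A type is **ground** if it is not convertible to a $\Pi$-type, a $\Sigma$-type or $\top$. A **spine** is a variable, called its head, followed by a sequence of applications, projections and eliminators. It is typed from left to right by the elimination rules, and its arguments are arbitrary.

**Definition 1 (normal form).** Normal types and normal terms are defined together.

- At a type convertible to a $\Pi$-type, a $\Sigma$-type or $\top$, the normal terms are respectively $\lambda x.t$, $(t,u)$ and $\star$, with $t,u$ normal.
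- At a ground type, the normal terms are the formers and the spines of that type whose arguments are normal.
- A normal type is a former with normal arguments, or a normal spine whose type is a universe.

We identify terms up to renaming of bound variables. We omit annotations on abstractions and pairs, which in a normal form are determined by the type. Our only further hypothesis on $\mathbb T$ is the following.

> **(NF)** Every type, and every term of a given type, is convertible to exactly one normal form, and this normal form $\mathrm{nf}(t)$ is computable.

We use it as a known result for three families of systems.

- Martin-Löf type theory with $\Pi$, $\Sigma$, $\top$, natural numbers, an empty type and a universe with large elimination [ADE23, with trivial grades].
- Martin-Löf type theory with $\Pi$, $\Sigma$, natural numbers, identity types and a universe [ALM+24].
- The systems of the λ-cube with βη-conversion. They are strongly normalizing and Church–Rosser [Geu93], and η-long forms exist [DHW93].

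For the first two, the cited theorem is that conversion coincides with the type-directed algorithm which η-expands at $\Pi,\Sigma,\top$ and compares weak head normal forms elsewhere. A successful run on $t\equiv t$ unfolds into a normal form of $t$, and a successful run on two normal forms shows that they are identical. This is (NF).

**Lemma 1.**

1. If a type, or a term of ground type, is a spine or begins with a former, then its normal form is obtained by normalizing its arguments.
2. Ground types remain ground under weakening and under substitution of spines for variables. Normal forms remain normal under weakening.

*Proof:* Normalizing the arguments from left to right gives a convertible normal form, so (1) follows from uniqueness. In particular, $\Pi$ and $\Sigma$ are injective. Also, a type is ground exactly when it is convertible to a spine or to a type beginning with a former other than $\Pi,\Sigma,\top$. The operations of (2) preserve these two shapes. The last claim follows by induction on normal forms. □

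### 2.2 Isomorphisms

A **telescope** $\Delta$ over a context $\Gamma$ is a list of declarations such that $\Gamma,\Delta$ is a context. A **morphism** $f:\Delta\to\Theta$ over $\Gamma$ assigns to each declaration $y:B$ of $\Theta$ a term
$$\Gamma,\Delta\vdash f(y):B[f].$$
Here $[f]$ substitutes these terms for the variables of $\Theta$. Composition is given by $(h\circ f)(z)=h(z)[f]$. Telescopes and morphisms are taken up to conversion.

If $f:\Delta\to\Theta$ is over $\Gamma$ and $h:\Xi\to\Xi'[f]$ is over $\Gamma,\Delta$, they combine into a morphism
$$(f,h):(\Delta,\Xi)\to(\Theta,\Xi'),$$
which is invertible when $f$ and $h$ are. Taking $h=\mathrm{id}$, we see that an isomorphism remains one under binders.

We write $\Pi\Delta.C$, $\Sigma\Delta.C$ and $\lambda\Delta.t$ for iterated binders, and $w\,f$ for the application of $w$ to the components of $f$. The record type $\mathrm{Rec}(\Delta)$ is the right-nested $\Sigma$-type of the entries of $\Delta$. It is $A$ for $\Delta=(x:A)$, and $\top$ for $\Delta$ empty.

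**Definition 2 (type isomorphism).** An isomorphism $A\to B$ over $\Gamma$ is an invertible morphism $(x:A)\to(y:B)$ over $\Gamma$.

By tupling and projecting, the isomorphisms $\mathrm{Rec}(\Delta)\to\mathrm{Rec}(\Theta)$ correspond to the isomorphisms $\Delta\to\Theta$.

The **size** of a type is read off its normal form. We put $|\Pi x{:}A.B|=|\Sigma x{:}A.B|=|A|+|B|+1$, and all other types have size $1$.

**Lemma 2.** Let $f:\Delta\to\Theta$ be an isomorphism and $A$ a type over $\Gamma,\Theta$. Then $A$ is ground if and only if $A[f]$ is, and $|A[f]|=|A|$.

*Proof:* A type that is not ground remains so under any substitution, and $A\equiv A[f][f^{-1}]$. This gives the first claim. The second follows by induction on $|A|$, extending $f$ under binders. □

### 2.3 Derivations

Each equation of Figure 1 comes with an evident isomorphism. For instance, that of (5) is $v\mapsto(\lambda x.\pi_1(v\,x),\ \lambda x.\pi_2(v\,x))$.

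**Definition 3 (derivable isomorphism).** The derivable isomorphisms form the least class that contains these isomorphisms and the identities between convertible types, and is closed under composition, inverse and the following **congruence rule**.

Suppose $f:A'\to A$ is derivable over $\Gamma$, and $h:B[f(x')/x]\to B'$ is derivable over $\Gamma,x':A'$. Then the following are derivable:

$$
\begin{array}{ll}
\Pi x{:}A.B\to\Pi x'{:}A'.B',& w\mapsto\lambda x'.h(w\,f(x')),\\
\Sigma x'{:}A'.B'\to\Sigma x{:}A.B,&(x',y')\mapsto(f(x'),h^{-1}(y')).
\end{array}
$$

We write $A\simeq_\varepsilon B$ when there is a derivable isomorphism $A\to B$.

**Definition 4 (elementary step).** An elementary step is an isomorphism of telescopes of one of two forms.

- An **exchange** $(\Delta_1,x{:}A,y{:}B,\Delta_2)\to(\Delta_1,y{:}B,x{:}A,\Delta_2)$, where $A$ and $B$ are both types over $\Gamma,\Delta_1$.
- A **replacement** $(\mathrm{id},e,\mathrm{id}):(\Delta_1,x'{:}A',\Delta_2[e])\to(\Delta_1,x{:}A,\Delta_2)$, where $e:A'\to A$ is derivable over $\Gamma,\Delta_1$.

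**Lemma 3.** Let $k:\Delta'\to\Delta$ be a composite of elementary steps, and $C$ a type over $\Gamma,\Delta$. Then the isomorphism $w\mapsto\lambda\Delta'.w\,k$ from $\Pi\Delta.C$ to $\Pi\Delta'.C[k]$ is derivable. So is the induced isomorphism $\mathrm{Rec}(\Delta')\to\mathrm{Rec}(\Delta)$, when these types exist.

*Proof:* Both constructions respect composition, so we may consider a single step. By congruence we may assume that $\Delta_1$ is empty. A replacement gives $e$ itself or an instance of the congruence rule. An exchange gives equation (2) for $\Pi$. For records, we group the two entries by (3), exchange them by (1) and congruence, and separate them by (3). If they are the last two entries, (1) suffices. □

## 3 Dependent arenas

### 3.1 Forests and decorations

**Definition 5 (flat telescope).** A telescope $\Delta$ is **flat** if the type of each of its variables $x$ has the form $\Pi\Delta_x.a_x$, where $\Delta_x$ is flat and $a_x$ is ground.

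We choose all these variables distinct. They form the **forest** of $\Delta$: the roots are the variables of $\Delta$, and the children of $x$ are the variables of $\Delta_x$. For a second telescope $\Theta$ we use the notation $\Pi\Theta_y.b_y$. Isomorphisms of forests need not respect the order of siblings.

By Lemmas 1 and 2, flatness and the forest are preserved by weakening, by substitution of spines and by isomorphisms. An arbitrary substitution can turn a ground type into a function type, so that the forest grows. The next definition keeps track of the part that was present from the start.

**Definition 6 (profile).** Let $F$ be the forest of a flat telescope, and $z$ a node with children $z_1,\dots,z_n$ in their order of declaration. To give a variable $v$ the **profile** $z$ is to write its type, up to conversion, as $\Pi\Delta_v.a_v$, where $\Delta_v$ has $n$ variables, with profiles $z_1,\dots,z_n$. The type $a_v$ need not be ground. If $v$ has no profile, $\Delta_v$ is empty and $a_v$ is the type of $v$.

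A telescope is **profiled in** $F$ when some of its variables are given profiles in $F$. In a flat telescope, every variable is its own profile. The variables of the base context $\Gamma$ have none.

Profiles are preserved by every substitution. Consider a normal form over $\Gamma,\Delta$, with $\Delta$ profiled in $F$. Since it is η-long, it uses a variable $v$ of profile $z$ only at the head of a spine that begins with

$$v\ (\lambda v_{11}\dots v_{1k_1}.s_1)\cdots(\lambda v_{n1}\dots v_{nk_n}.s_n),$$

where $z_i$ has children $z_{i1},\dots,z_{ik_i}$. The bound variable $v_{ij}$ has profile $z_{ij}$. We give no profile to any other bound variable.

**Definition 7 (keyed form).** The keyed form $\lceil t\rceil$ of a normal form $t$ is obtained by rewriting every such expression as

$$v\,\big\{\,z_i\mapsto\lambda\{z_{ij}\mapsto v_{ij}\}_j\,.\,\lceil s_i\rceil\,\big\}_i .$$

Braces denote unordered records, and the nodes $z_i,z_{ij}$ are their **keys**. An abstraction over the empty record is omitted.

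Given the order of siblings in $F$, one recovers $t$ from $\lceil t\rceil$.

**Definition 8 (arena).** The arena $\Delta^\ast$ of a flat telescope is its forest, with each node $x$ decorated by $\lceil a_x\rceil$, where $a_x$ is taken in normal form.

An **arena isomorphism** $g:\Delta^\ast\to\Theta^\ast$ is an isomorphism of forests such that
$$g\lceil a_x\rceil=\lceil b_{g(x)}\rceil\quad\text{for every node }x.$$
Here $g$ renames the nodes that occur in a decoration, as variables or as keys.

This notion is purely combinatorial. It involves neither typing nor conversion.

*Remark:* Read a second-order quantifier $\forall Y$ as $\Pi Y{:}U$. It becomes a leaf $Y$ decorated by $U$, and the source of its hyperedge is the set of nodes decorated by $Y$.

**Example 1:** Over $X:U$, consider

$$
\begin{aligned}
\Delta&=(R:X\to X\to U,\quad c:X,\quad h:\Pi x{:}X.\,R\,x\,c),\\
\Theta&=(c':X,\quad R':X\to X\to U,\quad h':\Pi x'{:}X.\,R'\,c'\,x').
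\end{aligned}
$$

Let $r_1,r_2$ and $r_1',r_2'$ be the children of $R$ and $R'$. The decorations of $h$ and $h'$ are $R\{r_1\mapsto x,\ r_2\mapsto c\}$ and $R'\{r'_1\mapsto c',\ r'_2\mapsto x'\}$. There is one arena isomorphism, and it sends $r_1$ to $r'_2$. The corresponding program transposes the relation. ◇

**Example 2:** In $(G:\Pi T{:}U.\Pi t{:}T.U,\ \ e:G\,(X\to X)\,(\lambda u.u))$, the decoration of $e$ is $G\{T\mapsto X\to X,\ t\mapsto\lambda u.u\}$. The node $t$ is a leaf, but the instantiation of $T$ has turned its argument into a function. This growth is recorded in the decoration, and $u$ has no profile. ◇

**Example 3:** Over $X,Y:U$ and $P:Y\to U$, consider

$$(f:X\to Y,\ x:X,\ y:Y,\ p:P(f\,x))\quad\text{and}\quad(f:X\to Y,\ x:X,\ y:Y,\ p:P\,y).$$

In every interpretation by finite sets, both have $|X|\cdot|Y|^{|X|}\cdot\sum_y|P(y)|$ elements. Their arenas are not isomorphic. So, by Theorem 2, the counting criterion valid for simple types [Sol83] fails for dependent types. ◇

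### 3.2 Copycat morphisms

**Definition 9 (copycat).** Let $g:F\to G$ be an isomorphism of forests, and let $\Delta,\Theta$ be telescopes over $\Gamma$, profiled in $F$ and $G$. An isomorphism $f:\Delta\to\Theta$ is a **copycat along** $g$ if the variables of $\Delta$ and $\Theta$ can be matched in pairs $(x,y)$, called partners, with the following two properties.

- The profile of $y$ is the image under $g$ of the profile of $x$, or neither has a profile.
- There is a copycat $f_x:\Theta_y[f]\to\Delta_x$ along $g^{-1}$, over $\Gamma,\Delta$, such that
$$b_y[f]\equiv a_x[f_x]\qquad\text{and}\qquad f(y)\equiv\lambda\Theta_y[f].\ x\,f_x.\tag{C}$$

The recursion is on the height of the profiles. It only involves the restriction of $g$ to the subtrees rooted at these profiles.

**Lemma 4.**

1. Copycats are stable under weakening and substitution in the base context.
2. Identities and exchanges are copycats along the identity.
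3. If $f$ and $h$ are copycats along $g$, so is $(f,h)$.
4. Composites and inverses of copycats are copycats, along the composite and the inverse.
5. For a copycat $f$ along $g$ between flat telescopes, each of $f$ and $g$ determines the other.

*Proof:* We use induction on the height of the profiles. For (1), apply the substitution to (C). For (2), condition (C) is the η-rule. For (3), use the morphisms $h_x$ and the weakenings of the morphisms $f_x$.

For (4), let $h:\Theta\to\Xi$ be a second copycat, in which $y$ has partner $z:\Pi\Xi_z.c_z$. Then
$$(h\circ f)(z)\equiv\lambda\Xi_z[h\circ f].\ x\,(f_x\circ h_y[f]),\qquad c_z[h\circ f]\equiv a_x[f_x\circ h_y[f]].$$
For the inverse, (C) gives $x\equiv\lambda\Delta_x.\,f(y)\,f_x^{-1}$ and $a_x\equiv b_y[f][f_x^{-1}]$. Substituting $f^{-1}$ yields (C) for $f^{-1}$, with the morphism $f_x^{-1}[f^{-1}]$. In both cases the inner morphism is a copycat, by (1) and the induction hypothesis.

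For (5), unfold (C) completely. All the bodies have ground type by Lemma 2, so we obtain the normal form of $f(y)$. It depends only on $g$, and $g$ can be read off its head variables. □

The next lemma says that substituting a copycat amounts to renaming.

**Lemma 5 (transport).** Let $f:\Delta\to\Theta$ be a copycat along $g$, and $t$ a normal type or term over $\Gamma,\Theta$. Then
$$\lceil\mathrm{nf}(t[f])\rceil=g^{-1}\lceil t\rceil,$$
where $g^{-1}$ renames the keys and replaces each variable of $\Theta$ by its partner.

*Proof:* We use induction on $t$, for all $f$ at once. Abstractions, pairs, $\star$ and formers commute with substitution and normalization. Under a binder, we extend $f$ by the identity on a variable without profile, using Lemma 4(3).

Let $t$ be a spine. By Lemma 2, $t[f]$ has ground type. By Lemma 1, it suffices to convert $t[f]$ to a spine and normalize its arguments. If the head of $t$ is in $\Gamma$, the induction hypothesis applies to all the arguments.

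Otherwise $t=y\,\vec t\,E$, where $y$ is in $\Theta$, the arguments $\vec t$ instantiate $\Theta_y$, and $E$ consists of the remaining eliminations. Let $x$ be the partner of $y$, and put $\tau=\vec t\,[f]$. By (C),
$$t[f]\equiv x\ (f_x[\tau])\ E[f].$$
The induction hypothesis applies to the arguments in $E$.

It remains to treat the components of $f_x[\tau]$. Let $x_i$ in $\Delta_x$ and $y_j$ in $\Theta_y$ be partners. Write $t_j=\lambda\Xi'.s_j$, with $\Xi'=\Theta_{y_j}[\vec t\,]$. Since $f_x$ is a copycat along $g^{-1}$, there is a copycat $h$ along $g$ such that
$$f_x(x_i)\equiv\lambda\Delta_{x_i}[f_x].\ y_j\,h .$$
Put $\Xi=\Delta_{x_i}[f_x][\tau]$. By Lemma 4(1), $h[\tau]:\Xi\to\Xi'[f]$ is a copycat over $\Gamma,\Delta$, and
$$f_x(x_i)[\tau]\equiv\lambda\Xi.\ s_j[(f,h[\tau])].$$
By Lemma 4(3), $(f,h[\tau])$ is a copycat along $g$, so the induction hypothesis applies to $s_j$. Hence the field of $x$ that corresponds to $x_i$ is the image under $g^{-1}$ of the field of $y$ that corresponds to $y_j$. □

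### 3.3 Arena isomorphisms

**Proposition 1.** If $f:\Delta\to\Theta$ is a copycat along $g$ between flat telescopes, then $g$ is an arena isomorphism.

*Proof:* For a node $x$, let $\Delta^x$ be $\Delta$ followed by the telescopes $\Delta_z$, where $z$ runs along the path from a root down to $x$ inclusive. Define $\Theta^y$ likewise. These telescopes are well formed by weakening, and $a_x$ is a normal type over $\Gamma,\Delta^x$.

By induction on the depth of $x$, we construct a copycat $\Delta^x\to\Theta^y$ along $g$, with $y=g(x)$, which takes $b_y$ to $a_x$ by substitution.

Let $\varphi$ be the copycat constructed for the parent of $x$, or $f$ if $x$ is a root. Then $x$ and $y$ are partners for $\varphi$. Condition (C) provides a copycat $\varphi_x:\Theta_y[\varphi]\to\Delta_x$ along $g^{-1}$, with $b_y[\varphi]\equiv a_x[\varphi_x]$. By Lemma 4, $(\varphi,\varphi_x^{-1})$ is a copycat along $g$, and $b_y[(\varphi,\varphi_x^{-1})]\equiv a_x$.

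Lemma 5 now gives $\lceil a_x\rceil=g^{-1}\lceil b_y\rceil$. □

## 4 Characterization of isomorphisms

### 4.1 Isomorphisms of telescopes

A morphism in normal form can be read as a strategy. Opponent opens a component, Player replies with its head variable, and Opponent opens one of the arguments. The next theorem says that the plays of an invertible strategy zig-zag. Type arguments are opened like any others, so it also says that instantiations are copied.

**Theorem 1.** Every isomorphism between flat telescopes is a copycat along some isomorphism of their forests.

*Proof:* Let $f:\Delta\to\Theta$ be an isomorphism over $\Gamma$, with inverse $f'$. We use induction on the total number of nodes, for all $\Gamma$ at once.

**Player changes side.** Let $y$ be a variable of $\Theta$. By Lemma 2, $\Theta_y[f]$ is flat, with the same forest as $\Theta_y$, and $b_y[f]$ is ground. So the normal form of $f(y)$ is $\lambda\Theta_y[f].\,t$, where $t$ is normal and of ground type. From $f(y)[f']\equiv y$ we obtain, over $\Gamma,\Theta,\Theta_y$ and at the ground type $b_y$,
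$$t[f']\equiv y\ \mathrm{id}_{\Theta_y}.\tag{Z}$$

Suppose $t$ begins with a former, or has its head in $\Gamma$ or in $\Theta_y$. Then the same holds for $t[f']$, and for its normal form by Lemma 1. This contradicts (Z). So $t$ is a spine whose head is a variable $x$ of $\Delta$. Since $t$ has ground type,
$$t=x\,u\,E,$$
where $u:\Theta_y[f]\to\Delta_x$ is a morphism over $\Gamma,\Delta$, and $E$ is a sequence of further eliminations. At this point $E$ might be non-empty, because $u$ could instantiate $a_x$ by a function type, or an eliminator could follow.

**The plays zig-zag.** The same argument applied to $f'$ and $x$ gives
$$f'(x)\equiv\lambda\Delta_x[f'].\ y'\,v\,E',$$
where $y'$ is a variable of $\Theta$ and $v:\Delta_x[f']\to\Theta_{y'}$ is a morphism over $\Gamma,\Theta$. Substituting and β-reducing, we find
$$t[f']\equiv y'\ \big(v\circ u[f']\big)\ E'[u[f']]\ E[f'].$$

The right-hand side is a spine of ground type, and it is convertible to the spine in (Z). By Lemma 1 and uniqueness of normal forms, the two spines have the same head, the same number of eliminations and convertible arguments. Hence $y'=y$, both $E$ and $E'$ are empty, and $v\circ u[f']=\mathrm{id}$.

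Starting from $\Delta$ instead of $\Theta$, we see that $y\mapsto x$ is a bijection between the variables of $\Theta$ and of $\Delta$, and that $u\circ v[f]=\mathrm{id}$.

**The arguments are copied.** Substituting $f$ in $v\circ u[f']=\mathrm{id}$ gives $v[f]\circ u=\mathrm{id}$. So $u:\Theta_y[f]\to\Delta_x$ is an isomorphism between flat telescopes over $\Gamma,\Delta$, which have fewer nodes. By the induction hypothesis, $u$ is a copycat along an isomorphism from the forest below $y$ to the forest below $x$.

The inverses of these forest isomorphisms, together with $x\mapsto y$, form an isomorphism $g$ from the forest of $\Delta$ to that of $\Theta$. Finally, $t=x\,u$ is a spine of type $b_y[f]$, so $b_y[f]\equiv a_x[u]$. Thus (C) holds with $f_x=u$. □

We now realize every arena isomorphism by a derivation.

**Proposition 2.** Let $\Delta,\Theta$ be flat telescopes over $\Gamma$, and $g:\Delta^\ast\to\Theta^\ast$ an arena isomorphism. Then there is a composite of elementary steps $\Delta\to\Theta$ which is a copycat along $g$.

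*Proof:* We use induction on the number of nodes, for all $\Gamma$ at once. The empty case is trivial. Write $\Theta=(y:B,\Theta')$, put $x=g^{-1}(y)$, and write $\Delta=(\Delta_1,x:A,\Delta_2)$.

**The first tree.** Since $y$ is declared first, the decorations in its tree mention only nodes of that tree other than $y$. As $g$ preserves decorations, the same holds in the tree of $x$. So $g^{-1}$ restricts to an arena isomorphism $\Theta_y^\ast\to\Delta_x^\ast$, where both telescopes are taken over $\Gamma,\Delta_1$.

By the induction hypothesis, some composite of elementary steps $k:\Theta_y\to\Delta_x$ is a copycat along $g^{-1}$. By Lemma 5,
$$\lceil\mathrm{nf}(a_x[k])\rceil=g\lceil a_x\rceil=\lceil b_y\rceil,$$
so $a_x[k]\equiv b_y$. By Lemma 3, the isomorphism $e:A\to B$ defined by $x\mapsto\lambda\Theta_y.\,x\,k$ is derivable over $\Gamma,\Delta_1$. It satisfies (C), so it is a copycat along $g$.

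**The other trees.** Replace $x:A$ by $y:B$ using $e$. Since $B$ is a type over $\Gamma$, we can then exchange $y$ with each entry of $\Delta_1$. This gives a composite of elementary steps
$$f_1:\Delta\to(y:B,\Delta'),\qquad\Delta'=(\Delta_1,\Delta_2[e^{-1}]).$$
The telescope $\Delta'$ is flat. By Lemma 4, $f_1$ is a copycat along the map $g_1$ that agrees with $g$ on the tree of $x$ and is the identity elsewhere. By Proposition 1, $g_1$ is an arena isomorphism.

Therefore $g\circ g_1^{-1}$ is an arena isomorphism from $(y:B,\Delta')^\ast$ to $(y:B,\Theta')^\ast$ that fixes every node in the tree of $y$. Now regard $y$ as part of the base context. In the decorations, this puts the records whose keys lie in the tree of $y$ back in order. That operation commutes with $g\circ g_1^{-1}$, which fixes these keys. We thus obtain an arena isomorphism $\Delta'^\ast\to\Theta'^\ast$ over $\Gamma,y:B$.

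By the induction hypothesis, it is realized by a copycat $f_2$ composed of elementary steps. Then $(\mathrm{id},f_2)\circ f_1$ is a composite of elementary steps, and it is a copycat along $g$ by Lemma 4. □

### 4.2 Isomorphisms of types

**Definition 10 (canonical form).** A canonical form is a type $\mathrm{Rec}(\Delta)$, where $\Delta$ is flat and all its ground types $a_x$ are in normal form.

**Lemma 6.** For every type $A$, one can compute a canonical form $\mathrm{Rec}(\Delta)$ and a derivable isomorphism $A\to\mathrm{Rec}(\Delta)$.

*Proof:* We use induction on $|A|$, for all contexts at once. It suffices to find a flat $\Delta$, which we then normalize. A ground type gives one entry, and $\top$ gives none.

Let $A\equiv Qx{:}B.C$, where $Q$ is $\Pi$ or $\Sigma$. By the induction hypothesis, $B\simeq_\varepsilon\mathrm{Rec}(\Delta)$ with $\Delta$ flat. Congruence and equations (3), (4), (6), (7) give
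$$A\simeq_\varepsilon Q\Delta.\,C[e]$$
for an isomorphism $e:\Delta\to(x:B)$. By Lemma 2, $|C[e]|=|C|<|A|$. So $C[e]\simeq_\varepsilon\mathrm{Rec}(\Theta)$ over $\Gamma,\Delta$, with $\Theta=(y_1:B_1,\dots,y_m:B_m)$ flat.

If $Q=\Sigma$, then $A\simeq_\varepsilon\mathrm{Rec}(\Delta,\Theta)$, using (8) when $m=0$.

If $Q=\Pi$ and $m=0$, then $A\simeq_\varepsilon\top$ by (9). If $Q=\Pi$ and $m>0$, repeated use of (5) turns $\Pi\Delta.\mathrm{Rec}(\Theta)$ into the record type with entries
$$w_j:\ \Pi\Delta.\ B_j\big[(w_i\,\mathrm{id}_\Delta)/y_i\big]_{i<j}\qquad(1\le j\le m).$$
Only spines have been substituted, so this telescope is flat by Lemma 1. □

We write $A^\ast$ for the arena $\Delta^\ast$ so obtained.

**Theorem 2.** Let $\mathbb T$ satisfy (NF), and let $A,B$ be types over $\Gamma$. The isomorphisms $A\to B$, up to conversion, are in bijection with the arena isomorphisms $A^\ast\to B^\ast$, and all of them are derivable. In particular,
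$$A\simeq B\iff A^\ast\simeq_a B^\ast\iff A\simeq_\varepsilon B,$$
and isomorphism of types is decidable.

*Proof:* By Lemma 6, we may assume that $A=\mathrm{Rec}(\Delta)$ and $B=\mathrm{Rec}(\Theta)$, with $\Delta,\Theta$ flat. The isomorphisms $A\to B$ then correspond to the isomorphisms $f:\Delta\to\Theta$.

By Theorem 1, each $f$ is a copycat along some $g$, and by Proposition 1, $g$ is an arena isomorphism. By Lemma 4(5), the map $f\mapsto g$ is well defined and injective. By Proposition 2, it is surjective, and each $f$ is a composite of elementary steps. By Lemma 3, the corresponding isomorphism $A\to B$ is derivable.

The arenas are finite and computable, so their isomorphisms can be enumerated. □

**Corollary 1.** Isomorphism of canonical forms reduces in polynomial time to graph isomorphism, and is therefore decidable in quasi-polynomial time. If $\mathbb T$ has a universe, the two problems are polynomially equivalent.

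*Proof:* We encode an arena as a coloured directed graph. Start from the forest, and attach to each node the syntax tree of its decoration, with a vertex for each bound variable at its binder. Colour the vertices by the symbols they carry, including the variables of $\Gamma$ but not the names of nodes or of bound variables. Colour ordered arguments by their position, and leave the fields of records unordered. Using new edge colours, join each occurrence of a bound variable to its binder, and each occurrence of a node, as a variable or as a key, to that node.

Isomorphisms of these graphs are exactly arena isomorphisms. Graph isomorphism is decidable in quasi-polynomial time [Bab16].

Conversely, work over $X:U$ and $R:X\to X\to U$. To a directed graph with vertices $1,\dots,n$ and edges $(i_1,j_1),\dots,(i_m,j_m)$, associate the type
$$\Pi v_1\dots v_n{:}X.\ R\,v_{i_1}v_{j_1}\to\cdots\to R\,v_{i_m}v_{j_m}\to X.$$
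The isomorphisms between the arenas of two such types are the isomorphisms between the graphs. □

The lower bound is in the spirit of Basin's for commuting binders [Bas90].

**Corollary 2.** In each system of the λ-cube with βη-conversion, and in particular in Fω and the Calculus of Constructions, isomorphism is decidable, and every isomorphism is derivable from equation (2) and congruence.

*Proof:* The only new point is that some products cannot be formed. Without $\Sigma$ and $\top$, every one-entry telescope is already flat. So new products arise only in Lemma 3, where an elementary step is applied to $\Pi\Delta.C$.

In the cube, this type is well formed exactly when the system has the rule $(s,s')$ for each sort $s$ of an entry of $\Delta$, where $s'$ is the sort of $C$. It then has sort $s'$. Derivable isomorphisms preserve sorts, by induction on derivations, and so does substitution. Hence an elementary step only permutes the sorts of the entries, and all the intermediate types are well formed. □

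## 5 Extensional Booleans

Let $\mathbb T_2$ be the theory with $\Pi$, $\Sigma$ and $\top$, and with a type $\mathbf 2$ that has elements $0,1$, a conditional and the following η-rule:

> two terms that depend on a variable $z:\mathbf 2$ are convertible whenever they are convertible for $z=0$ and for $z=1$.

The theory also has a base type $X$ and a family of types $R$ over $(X\to X\to\mathbf 2)\to\mathbf 2$. It has no empty type, no identity type and no universe.

By the η-rule, every identity of propositional logic holds as a conversion when its letters are replaced by terms of type $\mathbf 2$. Invertibility can therefore depend on combinatorial facts, as it does for the cellular automata of Kari [Kar94]. We use the theorem of Gurevich and Koryakov [GK72]: no algorithm separates the finite sets of Wang tiles that do not tile the plane from those that tile some torus $(\mathbb Z/n)^2$.

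**Theorem 3.** Isomorphism of types is undecidable in $\mathbb T_2$.

*Proof:* Let $T$ be a finite set of tiles, coded by vectors of $k$ bits. Put
$$B=X\to X\to\mathbf 2,\qquad C=B\times B\times B,\qquad D=C\times B,$$
and work in the context $s:X\to X,\ \tau_1,\dots,\tau_k:B$.

Let $\mathrm{ok}(x,y)$ be the Boolean expression stating that the vectors $\vec\tau$ at $(x,y)$, $(sx,y)$ and $(x,sy)$ code tiles, and that the first matches the other two on its right and upper sides. Write $\oplus$ for exclusive or, and extend $\oplus$, $0$ and $1$ pointwise to $B$ and $C$. Define $F:B\to C$ by
$$F\,b=\big(\lambda xy.\ b\,x\,y\oplus b\,(sx)\,y,\quad \lambda xy.\ b\,x\,y\oplus b\,x\,(sy),\quad \lambda xy.\ \neg\mathrm{ok}(x,y)\wedge b\,x\,y\big).$$
The two types to be compared are
$$A=\Sigma q{:}D\to\mathbf 2.\ R\big(\lambda b.\,q(F\,b,0)\big),\qquad A'=\Sigma q{:}D\to\mathbf 2.\ R\big(\lambda b.\,q(0,b)\big).$$

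**If $T$ does not tile the plane, then $A\simeq A'$.** By compactness, $T$ tiles no $N\times N$ square for some $N$. So $\bigvee_{i,j<N}\neg\mathrm{ok}(s^ix,s^jy)$ is a tautology in the letters $\tau_l\,(s^ix)\,(s^jy)$.

Define $L:C\to B$ by nested conditionals. To compute $L(c_1,c_2,c_3)\,x\,y$, find the first pair $i,j<N$ for which $\mathrm{ok}(s^ix,s^jy)$ is false, and return
$$\bigoplus_{m<i}c_1\,(s^mx)\,y\ \oplus\ \bigoplus_{m<j}c_2\,(s^ix)\,(s^my)\ \oplus\ c_3\,(s^ix)\,(s^jy).$$
Return $0$ if there is no such pair. When $(c_1,c_2,c_3)=F\,b$, the sum telescopes to $b\,x\,y$. So $L(F\,b)\,x\,y=b\,x\,y$ is a propositional identity, and $L(F\,b)\equiv b$.

We now use Bennett's technique for reversible computation [Ben73]. The maps $(c,b)\mapsto(c,\ b\oplus Lc)$ and $(c,b)\mapsto(c\oplus Fb,\ b)$ are involutions of $D$ up to conversion. Applying them in this order gives an automorphism $\alpha$ of $D$ with $\alpha(F\,b,0)\equiv(0,b)$. Hence $(q,r)\mapsto(q\circ\alpha,\ r)$ is a well-typed isomorphism $A'\to A$.

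**If $T$ tiles a torus, then $A\not\simeq A'$.** Interpret the theory in sets. Take $X=\mathbb Z/n$, let $s$ be the successor, and let $\vec\tau$ be the tiling. Then $\mathrm{ok}$ is always true, so $F\,0=F\,1$.

Let $R(r)$ have one element if $r(0)=r(1)$, and two elements otherwise. Then $A$ has $2^{|D|}$ elements, whereas $A'$ has $\tfrac32\cdot2^{|D|}$. So no isomorphism exists.

A decision procedure for isomorphism would therefore separate the two classes of tile sets. □

The same proof applies to every extension of $\mathbb T_2$ for which these interpretations in sets remain sound.

## 6 Conclusion and further directions

In intensional dependent type theory, an isomorphism of types does nothing more than rearrange a decorated forest. Universes, large elimination and inductive types contribute decorations, but no new equations. In particular, there are only finitely many isomorphisms between two given types. The proof treats the copying of moves and the copying of instantiations by the same argument, which supports the analogy between innocence and uniformity suggested in [Lat08].

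We have not treated cumulative universes or definitional proof irrelevance, which fall outside the setting of Section 2.1. With proof irrelevance, isomorphism of propositions is logical equivalence, so a characterization could only be relative to provability.

Finally, Theorem 3 rules out a decision procedure for extensional Booleans, but it does not rule out a complete set of generators. We leave open whether all definable isomorphisms of that theory are derivable from the basic ones, as conjectured in [Alt26].
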